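\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\im}{im}
\newcommand{\qf}[1]{\langle #1\rangle}

\title{A short proof of the local-global principle\\ for weakly hyperbolic involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central simple algebra with involution is weakly hyperbolic if and only if all its signatures vanish (Lewis--Unger). We give a short proof that includes the power-of-two statement and the extension to preorderings (Becher--Unger). The proof treats all types of involution at once. It uses no classification over real closed fields, no descent theorem for quadratic or odd-degree extensions, and not even Pfister's theorem for quadratic forms. We also prove the criterion in terms of tensor powers, after correcting its statement for unitary involutions of odd degree.
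\end{abstract}

\section{Introduction}

\subsection*{Notation}

Let $K$ be a field of characteristic not $2$, with Witt ring $W(K)$. A \emph{form} is a nondegenerate symmetric bilinear form on a finite-dimensional $K$-vector space. For a form $q$ on $V$, let $\Ad(q)=(\End_K V,\ad_q)$, where $\ad_q$ is the adjoint involution.

Throughout, $\Psi=(A,\sigma)$ is a central simple $K$-algebra with involution, of either kind, in the sense of \cite{KMRT,BU}. Its degree is $n$ and its centre is $Z$. Thus $A$ is semisimple, and $Z$ is $K$, a quadratic field extension of $K$, or $K\times K$. Tensor powers $\Psi^{\otimes m}$ are taken over $Z$, and $m\times\Psi$ means $\Ad(m\times\qf1)\otimes_K\Psi$. An algebra with involution is \emph{hyperbolic} if it has an idempotent $e$ that the involution sends to $1-e$.

Put
\[
 t=\tfrac1{[Z:K]}\Tr_{Z/K}\circ\Trd_A,\qquad b(x,y)=t(\sigma(x)y)\quad(x,y\in A).
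\]
Then $t(xy)=t(yx)$, and the trace of left multiplication by $x$ on $A$ is $n[Z:K]\,t(x)$. The form $b$ is the \emph{involution trace form} of $\Psi$. The signature of $\Psi$ at an ordering $P$ of $K$ is defined by $[Z:K](\sign_P\Psi)^2=\sign_P b$. We need only that $\sign_P\Psi=0$ means $\sign_Pb=0$.

We say that a form $q$ \emph{kills} $\Psi$ if $\Ad(q)\otimes_K\Psi$ is hyperbolic. For a preordering $T$ of $K$, a form is \emph{$T$-positive} if it has positive dimension and a diagonalization with entries in $T$.

\subsection*{Statements}

\begin{theorem}\label{A}
Let $S\subseteq K^\times$ with $1\in S$. Suppose that $\sign_P\Psi=0$ for every ordering $P\supseteq S$. Then $\Psi$ is killed by $\qf{1,s_1}\otimes\dots\otimes\qf{1,s_k}$ for some $k\ge0$ and $s_1,\dots,s_k\in S$.
\end{theorem}

This yields the main results of Becher and Unger \cite[Theorems 6.5 and 6.7]{BU}.

\begin{theorem}\label{B}
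\textup{(a)} The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\sign_P\Psi=0$ for every ordering $P$ of $K$.
\item[\textup{(ii)}] $\Psi$ is weakly hyperbolic, that is, $m\times\Psi$ is hyperbolic for some $m\ge1$.
\item[\textup{(iii)}] $2^k\times\Psi$ is hyperbolic for some $k\ge0$.
\item[\textup{(iv)}] One of the following holds:
\begin{itemize}
\item $\Psi^{\otimes m}$ is hyperbolic for some $m\ge1$;
\item $K$ is nonreal and $\Psi$ is split orthogonal of odd degree;
\item $n$ is odd and $Z=K(\sqrt a)$ for a nonsquare $a\in K^\times$ that is positive at every ordering of $K$.
\end{itemize}
\end{enumerate}
In particular, these conditions hold if $K$ is nonreal.

\textup{(b)} Let $T$ be a preordering of $K$. Then $\sign_P\Psi=0$ for all orderings $P\supseteq T$ if and only if some $T$-positive form kills $\Psi$. In that case a $T$-positive Pfister form kills $\Psi$.
\end{theorem}

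The third alternative in (iv) is absent from \cite[Theorem 6.5]{BU}, but it cannot be omitted. Let $K=\mathbb Q$, and let $\Psi$ be $\mathbb Q(\sqrt2)$ with its nontrivial automorphism. Then $b=\qf{1,-2}$, so (i) holds. But $K$ is real, and $\Psi^{\otimes m}\cong\Psi$ is a field, so it is never hyperbolic. (The reduction in \cite[Lemma 6.4]{BU} loses a factor $2$ in the unitary case.)

\subsection*{Previous proofs}

For quadratic forms the principle is due to Pfister \cite{P}. Lewis and Unger \cite{LU} proved (i)$\Leftrightarrow$(ii), and obtained (iii) from a theorem of Scharlau \cite{S}. Becher and Unger \cite{BU} gave a new proof, which includes (iv), and added (b). Theirs is the simplest proof we know. It passes to a maximal algebraic extension over which (iii) fails and shows that this field is real closed. It uses:
\begin{enumerate}
\item the Bayer-Fluckiger--Lenstra theorem on odd-degree extensions \cite{BL};
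\item the Bayer-Fluckiger--Shapiro--Tignol theorem on quadratic extensions \cite{BST}, its unitary version \cite{LU}, and a criterion for similarity factors;
\item the characterization of real closed fields by their finite extensions;
\item the classification of division algebras over a real closed field, followed by a classification of algebras with involution in six cases \cite[Theorem 5.2]{BU};
\item Pfister's theorem, for (iv), and its version for preorderings, for (b).
\end{enumerate}
First \cite{F} extended (i)--(iii) to all finite-dimensional algebras by the same route, quoting \cite{LU,BU} for the real closed and quadratic steps. Astier and Unger \cite{AU1} proved the principle for Azumaya algebras over semilocal rings. They use hermitian Morita theory, a pairing of hermitian forms and a hermitian law of inertia.

\subsection*{What is new}

Apart from the correction to (iv), our contribution is the proof, which uses none of the items 1--5. It has two main steps.
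\begin{itemize}
\item A spectral argument replaces the classification (Lemma~\ref{spectral}). If the trace form takes a negative value, then some self-adjoint element of the complexified algebra has a nonreal eigenvalue. Its spectral idempotent splits off a hyperbolic piece.
\item One explicit finite extension replaces the descent theorems (Lemma~\ref{descent}). Its trace form kills $\Psi$, and has signature a power of $2$ at a given ordering.
\end{itemize}
Beyond linear algebra and elementary field and ring theory, the proof of Theorem~\ref{A} needs only that an ordered field has a real closure $R$, and that $R(\sqrt{-1})$ is algebraically closed. Pfister's theorem is the special case $\Psi=\Ad(q)$.

Several devices are classical. Lemma~\ref{ideal} is standard, and we prove it for completeness. Annihilating Witt classes by trace forms goes back to Scharlau \cite{S} and Dress \cite{D}; see \cite{AU2} for a recent use of transfers to obtain signatures that are powers of $2$. Adjoining square roots of differences of real roots comes from Artin and Schreier's proof that the real closure is unique \cite{AS}. The passage from prime ideals of $W(K)$ to orderings is due to Harrison and to Lorenz and Leicht \cite{LL}.

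\section{The forms that kill $\Psi$}

\begin{lemma}\label{ideal}
There is an ideal $J$ of $W(K)$ such that a form $q$ kills $\Psi$ if and only if $[q]\in J$. If $q$ kills $\Psi$, then $\sign_Pq\cdot\sign_Pb=0$ for every ordering $P$.
\end{lemma}

\begin{proof}
For a form $q$ on $V$, equip the right $A$-module $M_q=V\otimes_KA$ with the form $q\otimes b$. We have
\[
 b(xa,y)=b(x,y\sigma(a)),\qquad b(ax,y)=b(x,\sigma(a)y).
\]
So orthogonal complements of submodules are submodules, and the adjoint involution $*$ on $\End_A M_q=\End_KV\otimes_KA$ is $\ad_q\otimes\sigma$. Call a submodule $N$ a \emph{Lagrangian} if $N=N^\perp$.

We claim that $q$ kills $\Psi$ if and only if $M_q$ has a Lagrangian. If $e$ is an idempotent with $e^*=1-e$, then $(\im e)^\perp=\ker e^*=\im e$. Conversely, let $N$ be a Lagrangian. As $A$ is semisimple, there is an $A$-linear projection $p$ onto $N$. Then $1-p^*$ is a projection onto $\ker p^*=N^\perp=N$. The mean $e=\frac12(p+1-p^*)$ is again a projection onto $N$, and $e+e^*=1$. This proves the claim. The second assertion follows, since a form with a Lagrangian is hyperbolic.

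By the claim, the forms that kill $\Psi$ include the hyperbolic forms, and are closed under orthogonal sums and scaling. It remains to show that if $q\perp\eta$ kills $\Psi$ and $\eta$ is hyperbolic, then $q$ kills $\Psi$. Take Lagrangians $N$ of $M_q\perp M_\eta$ and $U$ of $M_\eta$. In $M_q\perp M_\eta$ we have $U^\perp=M_q\oplus U$, and $N'=(N\cap U^\perp)+U$ satisfies
\[
 (N')^\perp=(N+U)\cap U^\perp=N'.
\]
Since $U\subseteq N'\subseteq M_q\oplus U$, we have $N'=(N'\cap M_q)\oplus U$. Hence $N'\cap M_q$ is a Lagrangian of $M_q$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

In the next two lemmas, $P$ is an ordering of $K$ with $\sign_Pb=0$. Let $R$ be a real closure of $(K,P)$, and let $C=R(i)$ with $i^2=-1$. Give $B=C\otimes_KA$ the involution $(c\otimes a)^*=\bar c\otimes\sigma(a)$.

\begin{lemma}\label{spectral}
There is an idempotent $e\in B$ with $e+e^*=1$.
\end{lemma}

\begin{proof}
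Extend $t$ to a $C$-linear map on $B$, and put $H(x,y)=t(x^*y)$. In a $K$-basis of $A$, the Gram matrices of $H$ and $b$ agree. So $H$ is a nondegenerate hermitian form of signature $0$.

Among the idempotents $e\in B$ with $ee^*=e^*e=0$, which include $0$, choose one with $\dim eB$ maximal. Then $f=1-e-e^*$ is a self-adjoint idempotent orthogonal to $e$ and $e^*$. We show that $f=0$.

\emph{The restriction of $H$ to $fBf$ is nondegenerate of signature $0$.} Since $t(xy)=t(yx)$, the decomposition
\[
 B=(1-f)B\ \oplus\ fB(1-f)\ \oplus\ fBf
\]
is orthogonal for $H$. The element $u=e-e^*$ satisfies $uf=fu=0$ and $u^*u=uu^*=-(1-f)$. Hence $x\mapsto ux$ on the first summand, and $x\mapsto xu$ on the second, are linear bijections that change the sign of $H$. These two summands therefore have signature $0$, and so does the third.

\emph{The restriction of $H$ to $fBf$ is positive semidefinite.} Let $z=z^*\in fBf$. For each root $\lambda\in C$ of the minimal polynomial of $z$, let $d_\lambda$ be its spectral idempotent. This is the unique primitive idempotent of the commutative algebra $C[z]\subseteq B$ for which $(z-\lambda)d_\lambda$ is nilpotent. Applying $*$ gives $d_\lambda^*=d_{\bar\lambda}$.

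Suppose that $\lambda\ne\bar\lambda$. Then $d_\lambda d_\lambda^*=d_\lambda^*d_\lambda=0$. Also $d_\lambda\in zC[z]\subseteq fBf$, because $\lambda\neq0$. So $e+d_\lambda$ contradicts the maximality of $e$. Thus all eigenvalues of left multiplication by $z$ lie in $R$. As $t(z^2)$ is a positive multiple of the sum of their squares, $t(z^2)\ge0$. Every $x\in fBf$ can be written as $z+iw$ with $z,w\in fBf$ self-adjoint, and then
\[
 H(x,x)=t(z^2)+t(w^2)+i\,t(zw-wz)=t(z^2)+t(w^2)\ge0.
\]

The two statements together force $fBf=0$, so $f=0$.
\end{proof}

\begin{lemma}\label{descent}
$\Psi$ is killed by a form $q$ such that $\sign_Pq$ is a power of $2$.
\end{lemma}

\begin{proof}
Write the idempotent $e$ of Lemma~\ref{spectral} in a $K$-basis of $A$. Choose a nonzero polynomial in $K[X]$ that vanishes at the real and imaginary parts of all the coordinates. Let $\alpha_1<\dots<\alpha_r$ be all its roots in $R$, and put
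\[
 F=K(\alpha_1,\dots,\alpha_r),\qquad
 E=F\bigl(\sqrt{\alpha_2-\alpha_1},\dots,\sqrt{\alpha_r-\alpha_{r-1}}\bigr)\subseteq R,\qquad L=E(i).
\]
Then $e\in L\otimes_KA$. Let $q$ be the form $q(x,y)=\Tr_{L/K}(\bar xy)$ on $L$. For $c\in L$ we have $q(cx,y)=q(x,\bar cy)$. So letting $L$ act on itself by multiplication gives a homomorphism of algebras with involution
\[
 (L\otimes_KA,*)\longrightarrow\Ad(q)\otimes_K\Psi .
\]
The image of $e$ shows that $q$ kills $\Psi$.

A $K$-embedding $E\to R$ permutes the $\alpha_j$ and sends each $\alpha_{j+1}-\alpha_j$ to a nonzero square. It therefore preserves the order of the $\alpha_j$, and so fixes $F$ pointwise. The extension $E/F$ is Galois of degree $2^k$ for some $k$, so there are exactly $2^k$ such embeddings. Hence $R\otimes_KE\cong R^{2^k}\times C^{\,l}$ for some $l$. The trace form of $C/R$ is $\qf{2,-2}$, so the trace form of $E/K$ has signature $2^k$ at $P$. Finally,
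\[
 q(x+iy,x+iy)=2\Tr_{E/K}(x^2)+2\Tr_{E/K}(y^2)\qquad(x,y\in E),
\]
so $\sign_Pq=2^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that the conclusion fails. Then $J$ is disjoint from the multiplicative subset of $W(K)$ generated by the classes of $\qf{1,s}$ for $s\in S$. Choose a prime ideal $\mathfrak p\supseteq J$ disjoint from this subset. In the domain $D=W(K)/\mathfrak p$ we have $2\ne0$, since $1\in S$.

For $a\in K^\times$, let $\chi(a)$ be the image of $\qf a$ in $D$. The map $\chi$ is multiplicative and $\chi(a)^2=1$, so $\chi(a)=\pm1$. We have $\chi(-1)=-1\neq1$. For $s\in S$ we have $1+\chi(s)\ne0$, so $\chi(s)=1$. If $\chi(a)=\chi(c)=1$, then $a+c\ne0$, and the isometry $\qf{a,c}\cong\qf{a+c,\,ac(a+c)}$ gives $2=2\chi(a+c)$, so $\chi(a+c)=1$.

Thus $P=\ker\chi\cup\{0\}$ is an ordering containing $S$, and the image in $D$ of any form $q$ is $(\sign_Pq)\cdot1$. By hypothesis $\sign_Pb=0$. Lemma~\ref{descent} now gives an element of $J\subseteq\mathfrak p$ whose image in $D$ is a power of $2$, and hence nonzero. This is a contradiction.
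\end{proof}

\section{Proof of Theorem~\ref{B}}

\paragraph{Conditions (i)--(iii) and part (b).}
Theorem~\ref{A} with $S=\{1\}$ is (i)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from Lemma~\ref{ideal}.

In (b), if the signatures vanish, then Theorem~\ref{A} with $S=T\setminus\{0\}$ gives a $T$-positive Pfister form that kills $\Psi$. The converse follows from Lemma~\ref{ideal}, since a $T$-positive form has positive signature at every $P\supseteq T$.

\paragraph{Condition (iv).}
If $Z=K\times K$, the idempotent $(1,0)$ shows that $\Psi$ is hyperbolic, and all four conditions hold. So let $Z$ be a field. Put $\nu=\qf1$ if $Z=K$, and $\nu=\qf{1,-a}$ if $Z=K(\sqrt a)\neq K$. Hermitian forms over $Z$ are taken with respect to $\sigma|_Z$. When nondegenerate, they can be diagonalized with entries in $K^\times$.

Diagonalize the hermitian form $\Trd_A(\sigma(x)y)$, and let $\varphi$ be the form over $K$ with the same $n^2$ entries. Reduced traces are multiplicative on tensor products. So the involution trace form of $\Psi^{\otimes m}$ is $\nu\otimes\varphi^{\otimes m}$, and for every $m\ge1$,
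\begin{equation}\label{power}
 \sign_P\Psi^{\otimes m}=0\iff\sign_P\nu\cdot\sign_P\varphi=0 .
\end{equation}

\emph{Suppose that $n$ is odd.} Then $A^{\otimes m}$ has odd dimension over $Z$. It therefore has no Lagrangian, and $\Psi^{\otimes m}$ is not hyperbolic. As $\varphi$ has odd dimension, \eqref{power} shows that (i) holds if and only if $\sign_P\nu=0$ for all $P$. If $Z\neq K$, this is the third alternative in (iv). If $Z=K$, it says that $K$ is nonreal. This is the second alternative, because an algebra of odd degree with an involution of the first kind is split orthogonal \cite[(2.8)]{KMRT}.

\emph{Suppose that $n$ is even.} Then only the first alternative can occur, and it implies (i) by \eqref{power}. Conversely, assume (iii), so that $2^k\in J$ for some $k$. We use three textbook facts:
\begin{itemize}
\item the exponent of a central simple algebra divides its degree;
\item an even tensor power of an involution is not symplectic \cite[(2.23)]{KMRT};
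\item a non-symplectic involution on a split algebra is adjoint to a hermitian form over the centre \cite[(4.2)]{KMRT}.
\end{itemize}
They give $\Psi^{\otimes n}\cong\Ad(\psi)\otimes_K(Z,\sigma|_Z)$ for a form $\psi=\qf{c_1,\dots,c_N}$ over $K$ of even dimension $N=n^n$. In $W(K)$ we have
\[
 [\psi]^2=N+2\sum_{j<l}[\qf{c_jc_l}]\in2W(K).
\]
Hence $[\psi]^{2k}\in2^kW(K)\subseteq J$, and so $\Psi^{\otimes(2kn+1)}\cong\Ad(\psi^{\otimes2k})\otimes_K\Psi$ is hyperbolic. \qed

\end{document}
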